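\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\PW}{PW}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Image}{Im}

\title[A direct proof of Helson's inequality]{A Direct Proof of Helson's Inequality for Paley-Wiener Spaces of Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that
$$\int_\Omega\frac{|\hat f(x)|^2}{m(\Omega\cap(2x-\Omega))}\,dx\leq \pi^n\|f\|_{L^1}^2,\quad \supp\hat f\subset\Omega,$$
whenever $\Omega\subset\mathbb{R}^n$ is convex and contains no line. Bampouras obtained this inequality, with a constant of order $4^n$, from the volume inequalities of Kuperberg and of Rogers and Shephard. We replace both by estimating one Jacobian integral in two ways.
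\end{abstract}

\maketitle

\section{Introduction}

For a set $\Omega\subset\mathbb{R}^n$, consider the Paley-Wiener space
$$\PW^1(\Omega)=\{f\in L^1(\mathbb{R}^n):\supp\hat f\subset\Omega\},\qquad \hat f(x)=\int_{\mathbb{R}^n}f(t)e^{-2\pi i\langle x,t\rangle}dt.$$
When $\Omega$ is the positive orthant, an inequality of Helson \cite{Helson} bounds the integral of $|\hat f(x)|^2/(x_1\cdots x_n)$ by $\|f\|_{L^1}^2$. On a general convex set the product of the coordinates is replaced by
$$\omega_\Omega(x)=m(\Omega\cap(2x-\Omega)),$$
where $m$ is Lebesgue measure. Bampouras and Perfekt \cite{BP} established the resulting inequality for polyhedra and for the ball. Bampouras \cite[Theorem 1.1]{B} then proved it for all convex sets without lines, with the constant
$$C_n=\frac{2^n(2n)!\,\Gamma(n/2+1)^2}{(n!)^3},\qquad \pi^n\leq C_n<4^n,$$
and deduced that Hilbert-Schmidt Hankel operators on the corresponding Paley-Wiener spaces have bounded symbols. The purpose of this note is to give a simpler proof of that inequality, in the following form.

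\begin{theo}\label{main}
If $\Omega\subset\mathbb{R}^n$ is convex and contains no affine line, then every $f\in\PW^1(\Omega)$ satisfies
$$\int_\Omega\frac{|\hat f(x)|^2}{\omega_\Omega(x)}\,dx\leq\pi^n\|f\|_{L^1}^2\leq C_n\|f\|_{L^1}^2.$$
\end{theo}

Write $K^\ast=\{y:\langle x,y\rangle\leq1\text{ for all }x\in K\}$ for the polar of $K$. The proof in \cite{B} has two parts. The first is a brief Fourier computation, which gives the inequality with the weight $m((\Omega-x)^\ast)$ in place of $1/\omega_\Omega(x)$. We keep it, as Lemma \ref{fourier}. The difficulty lies in the second part, the comparison of the two weights, and there \cite{B} quotes two theorems: Kuperberg's lower bound for the volume product of a symmetric body \cite{Kuperberg}, and an inequality of Rogers and Shephard \cite{RS} to pass to the symmetric case.

Two substitutes for Kuperberg's theorem should be mentioned. Berndtsson \cite{Berndtsson} found a shorter proof of a slightly weaker bound, which leads to the constant $4^n$ and so misses $C_n$. The symmetric Mahler inequality, recently proved by OpenAI \cite{OAI1,OAI2}, leads to the constant $\pi^n$, as was foreseen in \cite{B}. Thus the value $\pi^n$ is not new. Both routes, however, still combine a theorem on symmetric bodies with the Rogers-Shephard inequality.

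Our observation is that the comparison becomes easier if one does not symmetrize. We prove it directly, with the best constant.

\begin{theo}\label{volume}
If $K\subset\mathbb{R}^n$ is a bounded open convex polytope containing the origin, then
$$m(K\cap(-K))\,m(K^\ast)\geq\frac{2^n}{n!}.$$
\end{theo}

For $K=\{x:\langle b_j,x\rangle<1,\ 1\leq j\leq N\}$, we integrate the determinant of the complex Hessian of
$$\sum_{j=1}^N\big|e^{\langle b_j,z\rangle}-1\big|^{2k}$$
and let $k\to\infty$. Stokes' theorem bounds the integral from below, and a real change of variables bounds it from above. Apart from calculus and basic integration theory, only the theorems of Stokes and Sard are used.

This scheme is borrowed from OpenAI's work. High powers of a conformal map, together with a lower bound for the mass at a holomorphic zero, appear in \cite[Sections 4 and 5]{OAI1}. The monotone change of variables built from horizontal primitives appears in \cite[Sections 3 and 4]{OAI2}. Those papers treat symmetric bodies and use the inverse of Gross's conformal map onto a lens \cite{Gross}, whose univalence and boundary behaviour take a section of each to establish. What we add is that the one-sided problem can be solved with the function $e^w-1$. The planar analysis then reduces to a few lines on a quadratic polynomial (Lemma \ref{planar}). Moreover, the primitives are positive, so the change of variables lands in a multiple of $K^\ast$ itself and no symmetrization is needed. We also shorten the proof of the mass bound (Lemma \ref{mass}). The planar domain that takes the place of the lens is bounded by the Grim Reaper curve, and was found by Mariano and Panzo \cite{MP} as a second solution of the Skorokhod embedding problem that the lens solves.

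\section{Helson's Inequality}\label{sec2}

Here we deduce Theorem \ref{main} from Theorem \ref{volume}, whose proof occupies Section \ref{sec3}. From now on, a polytope is always bounded, open and convex. We begin with a routine approximation.

\begin{lm}\label{reduction}
If Theorem \ref{main} is true for polytopes, then it is true in general.
\end{lm}

\begin{proof}
If $\Omega$ has empty interior, there is nothing to prove. Otherwise, after translating $\Omega$ and $\hat f$, we may assume that $0$ is an interior point. For $k\geq1$ define $f_k$ by
$$\hat f_k(x)=\hat f\big((1+1/k)x\big)\prod_{l=1}^n\big(1-|x_l|/k\big)_+.$$
Then $f_k$ is the convolution of a Fej\'er kernel with an $L^1$-normalized dilate of $f$, so $\|f_k\|_{L^1}\leq\|f\|_{L^1}$. The support of $\hat f_k$ is a compact subset of the interior of $\Omega$. Cover it by finitely many open cubes contained in $\Omega$, and let $P\subset\Omega$ be their convex hull. Since $P$ is a polytope and $\omega_P\leq\omega_\Omega$,
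$$\int_\Omega\frac{|\hat f_k|^2}{\omega_\Omega}\,dx\leq\int_P\frac{|\hat f_k|^2}{\omega_P}\,dx\leq\pi^n\|f\|_{L^1}^2.$$
As $\hat f_k\to\hat f$ pointwise, Fatou's lemma gives the claim.
\end{proof}

The next lemma is the computation of \cite[Lemma 2.3]{B}, carried out on one ray at a time so that no distributions appear. Let $h_P(\theta)=\sup_{x\in P}\langle x,\theta\rangle$.

\begin{lm}\label{fourier}
If $P$ is a polytope and $f\in\PW^1(P)$, then
$$n!\int_P|\hat f(x)|^2\,m((P-x)^\ast)\,dx\leq(2\pi)^n\|f\|_{L^1}^2.$$
\end{lm}

\begin{proof}
The function
$$g(t)=\int_{\mathbb{R}^n}f(s+t)\overline{f(s)}\,ds=\int_P|\hat f(x)|^2e^{2\pi i\langle x,t\rangle}dx$$
satisfies $\|g\|_{L^1}\leq\|f\|_{L^1}^2$. For $\theta\in S^{n-1}$ put $d_\theta(x)=h_P(\theta)-\langle x,\theta\rangle$. This has a positive lower bound on the compact set $\supp\hat f\subset P$. For $\epsilon>0$, the Gamma integral and Fubini's theorem give
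$$(n-1)!\int_P\frac{|\hat f(x)|^2}{(\epsilon+id_\theta(x))^n}\,dx=(2\pi)^n\int_0^\infty e^{-2\pi r(\epsilon+ih_P(\theta))}g(r\theta)\,r^{n-1}dr.$$
Taking absolute values and letting $\epsilon\to0$, we find
$$(n-1)!\int_P\frac{|\hat f(x)|^2}{d_\theta(x)^n}\,dx\leq(2\pi)^n\int_0^\infty|g(r\theta)|\,r^{n-1}dr.$$
Now integrate over $\theta$. The right side becomes $(2\pi)^n\|g\|_{L^1}$. On the left, since $(P-x)^\ast=\{r\theta:0\leq r\leq1/d_\theta(x)\}$, polar coordinates give $\int_{S^{n-1}}d_\theta(x)^{-n}d\theta=n\,m((P-x)^\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction} we may take $\Omega$ to be a polytope $P$. For $x\in P$ and $K=P-x$ we have $m(K\cap(-K))=\omega_P(x)$. Theorem \ref{volume} and Lemma \ref{fourier} therefore yield
$$\int_P\frac{|\hat f(x)|^2}{\omega_P(x)}\,dx\leq\frac{n!}{2^n}\int_P|\hat f(x)|^2\,m((P-x)^\ast)\,dx\leq\pi^n\|f\|_{L^1}^2.$$
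Finally, $\pi^n\leq C_n<4^n$, because $C_1=\pi$, $C_2=12$, and the ratio $C_{n+2}/C_n=16-4/(n+1)^2$ lies strictly between $\pi^2$ and $16$.
\end{proof}

\section{The Volume Inequality}\label{sec3}

For a smooth real function $u$ on an open subset of $\mathbb{C}^n$, write
$$M(u)=\det\Big(\frac{\partial^2u}{\partial z_p\,\partial\bar z_q}\Big)_{p,q=1}^n.$$
We need two standard facts.

First, if $u=|G|^2$ for a vector-valued holomorphic map $G$, then $M(u)\geq0$, and $M(\log u)\geq0$ where $u>0$. Indeed, both complex Hessians are positive semidefinite: on a complex line they equal $|G'|^2$ and $(|G|^2|G'|^2-|\overline G\cdot G'|^2)/|G|^4$, respectively.

Second, the form $\alpha=i\bar\partial u$ satisfies $(d\alpha)^n=2^nn!\,M(u)\,dm$. If $D$ is a bounded open set with smooth boundary and $u$ is smooth near $\overline D$, then Stokes' theorem gives
\begin{equation}\label{stokes}
2^nn!\int_DM(u)\,dm=\int_{\partial D}\alpha\wedge(d\alpha)^{n-1}.
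\end{equation}
Since $d$ commutes with restriction to $\partial D$, the left side depends only on the values of $\bar\partial u$ on $\partial D$.

Our lower bound is a slightly weakened form of an estimate from the theory of Lelong numbers; see \cite{Demailly} and \cite[Section 4]{OAI1}. As in \cite[Section 2]{OAI2}, we give up a little of the order of vanishing in order to compare with a radial function. Here that function is simply added to $U$, and no gluing is required.

\begin{lm}\label{mass}
Let $k\geq2$ be an integer, and let $F_1,\dots,F_N$ be holomorphic on an open set $T\subset\mathbb{C}^n$ containing $0$, with $F_j(z)=O(|z|^k)$ as $z\to0$. Put $U=\sum_j|F_j|^2$, and suppose that $\{z\in T:U(z)\leq r\}$ is compact for every $r<1$. Then
$$\int_{\{U<1\}}M(U)\,dm\geq\frac{\pi^n(k-1)^n}{n!}.$$
\end{lm}

\begin{proof}
For $\epsilon=1,\frac12,\frac13,\dots$ set
$$V_\epsilon(z)=U(z)+\epsilon(\epsilon^2+|z|^2)^{k-1},\quad z\in T.$$
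This function is positive, and is a finite sum of squared moduli of holomorphic functions. Hence $M(V_\epsilon)\geq0$ and $M(\log V_\epsilon)\geq0$. By Sard's theorem, almost every $r\in(0,1)$ is a regular value of all the $V_\epsilon$. Fix such an $r$. The set $D_\epsilon=\{V_\epsilon<r\}$ lies in the compact set $\{U\leq r\}$ and has smooth boundary, on which $\bar\partial(r\log V_\epsilon)=\bar\partial V_\epsilon$. By \eqref{stokes},
\begin{equation}\label{compare}
r^n\int_{D_\epsilon}M(\log V_\epsilon)\,dm=\int_{D_\epsilon}M(V_\epsilon)\,dm\leq\int_{\{U\leq r\}}M(V_\epsilon)\,dm.
\end{equation}
As $\epsilon\to0$, the last integral tends to $\int_{\{U\leq r\}}M(U)\,dm$. The substitution $z=\epsilon\zeta$ turns the first one into $\int_{\epsilon^{-1}D_\epsilon}M(\log W_\epsilon)\,dm$, where
$$W_\epsilon(\zeta)=\epsilon^{1-2k}V_\epsilon(\epsilon\zeta)=(1+|\zeta|^2)^{k-1}+\epsilon\sum_j\big|\epsilon^{-k}F_j(\epsilon\zeta)\big|^2.$$
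The holomorphic functions $\epsilon^{-k}F_j(\epsilon\zeta)$ stay bounded on compact sets, so $W_\epsilon\to(1+|\zeta|^2)^{k-1}$ locally uniformly, with all derivatives. Also, each $\zeta\in\mathbb{C}^n$ belongs to $\epsilon^{-1}D_\epsilon$ once $\epsilon$ is small. Fatou's lemma in \eqref{compare}, together with $M(\log(1+|\zeta|^2))=(1+|\zeta|^2)^{-n-1}$, now gives
$$\int_{\{U\leq r\}}M(U)\,dm\geq r^n(k-1)^n\int_{\mathbb{C}^n}\frac{dm(\zeta)}{(1+|\zeta|^2)^{n+1}}=r^n(k-1)^n\frac{\pi^n}{n!}.$$
It remains to let $r\to1$.
\end{proof}

For the upper bound we use a primitive in the horizontal direction. For $k\geq2$ and $w=\xi+i\eta$ with $|\eta|<\pi/2$, let
$$\lambda_k(w)=k\int_0^{e^\xi}|se^{i\eta}-1|^{2k-2}s\,ds.$$
This function is smooth, positive and strictly increasing in $\xi$, and
\begin{equation}\label{derivative}
\partial_\xi\lambda_k(w)=k|e^w-1|^{2k-2}e^{2\xi}=\frac1k\Big|\frac{d}{dw}(e^w-1)^k\Big|^2.
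\end{equation}

\begin{lm}\label{planar}
If $|\eta|<\pi/2$ and $|e^w-1|<1$, then
$$\lambda_k(w)\leq|e^w-1|^{2k}+\delta_k(\eta),\qquad\text{where }\delta_k(\eta)=2\min\Big(1,\frac1{k\cos^2\eta}\Big).$$
\end{lm}

\begin{proof}
Put $c=\cos\eta$, $\rho=e^\xi$ and $q(s)=|se^{i\eta}-1|^2=1-s(2c-s)$. The hypothesis $q(\rho)<1$ means that $\rho<2c$. In $\lambda_k(w)=\int_0^\rho kq(s)^{k-1}s\,ds$ we split
$$s=\max(q'(s),0)+\min(s,2c-s).$$
The first term contributes $q(\rho)^k-q(c)^k$ if $\rho>c$ and $0$ otherwise, hence at most $q(\rho)^k=|e^w-1|^{2k}$. Since $q$ is symmetric about $c$ and $0\leq q(s)\leq1-cs$ on $[0,c]$, the second contributes at most
$$2k\int_0^c(1-cs)^{k-1}s\,ds=\frac{2k}{c^2}\int_0^{c^2}(1-t)^{k-1}t\,dt.$$
This is at most $2$ because $t\leq c^2$, and at most $2/(kc^2)$ because $k\int_0^1(1-t)^{k-1}t\,dt=1/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Write $K=\{x:\langle b_j,x\rangle<1,\ 1\leq j\leq N\}$. The vectors $b_j$ belong to $K^\ast$, and they span $\mathbb{R}^n$ because $K$ is bounded. Let
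$$Y=\frac\pi2\big(K\cap(-K)\big)=\Big\{y:|\langle b_j,y\rangle|<\frac\pi2\text{ for all }j\Big\},\qquad T=\mathbb{R}^n+iY.$$
Fix $k\geq2$. For $z=x+iy\in T$ set
$$w_j=\langle b_j,x\rangle+i\langle b_j,y\rangle,\qquad U(z)=\sum_{j=1}^N|e^{w_j}-1|^{2k}.$$
If $U(z)\leq r<1$, then every $w_j$ lies in $\{\Log(1+\zeta):|\zeta|\leq r^{1/(2k)}\}$, a compact subset of the strip $|\Image w|<\pi/2$. As the $b_j$ span, this confines $z$ to a compact subset of $T$. So Lemma \ref{mass} applies with $F_j=(e^{w_j}-1)^k$, and
\begin{equation}\label{lower}
\frac{\pi^n(k-1)^n}{n!}\leq\int_Y\int_{E_y}M(U)(x+iy)\,dx\,dy,
\end{equation}
where $E_y=\{x\in\mathbb{R}^n:U(x+iy)<1\}$.

The inner integral is a multiple of a volume. To see this, fix $y\in Y$ and define $\Phi_y:\mathbb{R}^n\to\mathbb{R}^n$ by
$$\Phi_y(x)=\sum_{j=1}^N\lambda_k(w_j)\,b_j.$$
By \eqref{derivative}, the complex Hessian of $U$ at $x+iy$ is the real matrix
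$$k\sum_{j=1}^N\partial_\xi\lambda_k(w_j)\,b_jb_j^{\mathsf T}=k\,D\Phi_y(x).$$
The map $\Phi_y$ is injective. Indeed, if $x\neq x'$ and $w_j'$ corresponds to $x'+iy$, then
$$\langle\Phi_y(x)-\Phi_y(x'),x-x'\rangle=\sum_{j=1}^N\big(\lambda_k(w_j)-\lambda_k(w_j')\big)\langle b_j,x-x'\rangle>0,$$
since $\lambda_k$ is strictly increasing in $\xi$ and the $b_j$ span. The inner integral in \eqref{lower} therefore equals $k^nm(\Phi_y(E_y))$.

For $x\in E_y$ the coefficients $\lambda_k(w_j)$ are positive, and by Lemma \ref{planar} their sum is at most
$$R_k(y)=1+\sum_{j=1}^N\delta_k(\langle b_j,y\rangle).$$
The convex set $K^\ast$ contains $0$ and every $b_j$, so $\Phi_y(E_y)\subset R_k(y)K^\ast$. Dividing \eqref{lower} by $k^n$, we arrive at
$$\frac{\pi^n}{n!}\Big(1-\frac1k\Big)^n\leq m(K^\ast)\int_YR_k(y)^n\,dy.$$
On the bounded set $Y$ we have $R_k\leq1+2N$ and $R_k\to1$ pointwise as $k\to\infty$. By dominated convergence,
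$$\frac{\pi^n}{n!}\leq m(K^\ast)\,m(Y)=\Big(\frac\pi2\Big)^nm(K^\ast)\,m(K\cap(-K)),$$
which is the desired inequality.
\end{proof}

The constant in Theorem \ref{volume} cannot be raised: for $K=(-R,1)^n$ with $R\geq1$, the product of the two volumes is $2^n(1+1/R)^n/n!$. We make no such claim for the constant $\pi^n$ in Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{B} K. Bampouras, \emph{Helson inequality, Hankel operators, and weak factorization on Paley-Wiener spaces of convex domains}, arXiv:2609.10730 (2026).

\bibitem{BP} K. Bampouras and K.-M. Perfekt, \emph{Boundary-weighted Fourier inequalities for convex domains}, arXiv:2608.19806 (2026).

\bibitem{Berndtsson} B. Berndtsson, \emph{Complex integrals and Kuperberg's proof of the Bourgain-Milman theorem}, Adv. Math. \textbf{388} (2021), 107927.

\bibitem{Demailly} J.-P. Demailly, \emph{Monge-Amp\`ere operators, Lelong numbers and intersection theory}, in Complex Analysis and Geometry, Plenum, New York, 1993, 115--193.

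\bibitem{Gross} R. Gross, \emph{A conformal Skorokhod embedding}, arXiv:1905.00852 (2019).

\bibitem{Helson} H. Helson, \emph{Hankel forms and sums of random variables}, Studia Math. \textbf{176} (2006), 85--92.

\bibitem{Kuperberg} G. Kuperberg, \emph{From the Mahler conjecture to Gauss linking integrals}, Geom. Funct. Anal. \textbf{18} (2008), 870--892.

\bibitem{MP} P. Mariano and H. Panzo, \emph{Conformal Skorokhod embeddings and related extremal problems}, arXiv:2001.12008 (2020).

\bibitem{OAI1} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, 22 September 2026, \url{https://github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Symplectic balls in symmetric polar products}, preprint, 22 September 2026, \url{https://github.com/openai/math}.

\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

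\end{thebibliography}

\end{document}
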